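\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\fj}{\mathfrak j}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Recovering a bounded measurable wave speed and an arbitrary source function from the second-order echo of injected droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
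A small droplet with a high contrast of bulk modulus is placed in an unknown acoustic medium, which is excited by an unknown space-time dependent source. The wave is recorded at one point, and the experiment is repeated for other positions of the droplet. We prove that these data, for all times and for droplet sizes tending to zero, determine every bounded measurable wave speed together with every non-zero source. Earlier results required a smooth speed, uniqueness of geodesics, and a source active throughout the region from the initial time on. We use the second term of the expansion of the echo in the size of the droplet, which contains the regular part of the Green's function on the diagonal. With two sizes $a$ and $2a$, noise of level $\delta$, and a source which illuminates the region, the error on the speed is $O(a+\delta a^{-2})$ in $H^{-1}$. In contrast, if the source is unrestricted, the dominant term of the echo can be the same for any two speeds.
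\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}
Consider an acoustic medium of constant mass density in $\R^3$, whose wave speed $c_0$ equals a known constant $c_\infty$ outside a bounded open set $\Omega$. A source $J$, acting in $\Omega$ at positive times, generates the wave $v$ given by
\begin{equation}\label{model_v}
c_0^{-2}v_{tt}-\Delta v=J\quad\text{in }\R^3\times\R,\qquad v=0\quad\text{for }t<0 .
\end{equation}
We want to find both $c_0$ and $J$ from measurements made outside $\Omega$.

The wave $v$ alone is not enough, because there are non-radiating sources. Uniqueness results based on $v$ therefore restrict the unknowns. The method of Bukhge\u{\i}m and Klibanov \cite{BK} treats sources with one unknown spatial factor in a known medium. For an unknown speed and an unknown initial source, there are results under structural assumptions, see for instance \cite{LU,Mor}, while the linearized problem is unstable \cite{SU}.

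Sini and Wang \cite{SW} proposed to enrich the data by using a contrast agent. A droplet $D=z+aB$ of size $a\ll1$ is injected at $z\in\Omega$. Its bulk modulus is of order $a^2$, so that the speed becomes
\[
c=\kappa a\quad\text{in }D,\qquad c=c_0\quad\text{in }\R^3\setminus D .
\]
The shape $B$ and the constant $\kappa>0$ are known and do not depend on $a$. Let $u$ solve \eqref{model_v} with $c$ in place of $c_0$. We fix one receiver $x\in\partial\Omega$ and measure the echo
\[
w_a(z,t):=u(x,t)-v(x,t).
\]
For a known constant speed, $J$ is reconstructed from such measurements in \cite{SW}, and stability estimates are given in \cite{HSW}. The direct problem in a homogeneous background is studied on long time intervals in \cite{MP}.

The work closest to the present one is that of Senapati, Sini and Wang \cite{SSW}, where $c_0$ is unknown as well. They compute the dominant term of $w_a$, identify its arrival time with the travel time from $z$ to $x$, and obtain $c_0$ from the Eikonal equation. They assume that $c_0\in C^{15}$, that any two points are joined by a single geodesic, and, for the inversion, that $B$ is a ball. Moreover, the identification of the travel time uses that the source acts near every point at arbitrarily small times. Senapati and Sini \cite{SS} use bubbles, which allows general shapes and a variable density. They assume $C^{17}$ coefficients, a similar condition on the geodesics, and that a time derivative of $J$ at $t=0$ vanishes nowhere in $\Omega$.

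We remove all these assumptions for the droplet model. This cannot be done with the dominant term alone, which does not distinguish a slow medium from a late source (Theorem \ref{thm_neg}). We use the next term. It describes the action of the droplet on itself through the medium, and the source can be divided out of it.

\subsection{Statement of the results}
Fix $0<c_-\le c_\infty\le c_+$. A speed $c_0$ is \emph{admissible} if it is measurable, $c_-\le c_0\le c_+$, and $c_0=c_\infty$ outside $\Omega$. We write $n:=c_0^{-2}$. A real source $J$ is \emph{admissible} if it vanishes outside $\Omega\times[0,\infty)$ and
\[
\|J\|_\sigma:=\|e^{-\sigma t}J\|_{H^{13}(\R;L^2(\Omega))}<\infty\qquad\text{for all }\sigma>0 .
\]
This is the regularity used in \cite{SSW}; it is not essential for uniqueness, see Section \ref{sec_disc}. The shape $B$ is any measurable subset of the unit ball $B_1$ with positive measure.

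A hat denotes the Laplace transform in time. For $\re s>0$, let $G(y,y';s)$ be the kernel of $(-\Delta+s^2n)^{-1}$, and let
\[
R(z;s):=\lim_{y\to z}\Big(G(y,z;s)-\frac1{4\pi|y-z|}\Big)
\]
be its regular part on the diagonal. With the Newtonian operator $\cN f(y)=\int_B\frac{f(y')}{4\pi|y-y'|}\,dy'$ on $L^2(B)$, we define the known quantities
\[
\varphi:=(\kappa^2s^{-2}+\cN)^{-1}1,\qquad M(s):=\int_B\varphi\,dy,\qquad m(s):=\int_By\,\varphi\,dy .
\]
By Section \ref{sec_prel}, $G,R,M,m$ are the Laplace transforms of distributions $\mathsf G,\mathsf R,\mathsf M,\mathsf m$ supported in $t\ge0$. With $*$ denoting convolution in time, we set $p(z,\cdot):=\mathsf G(x,z;\cdot)*v(z,\cdot)$ and
\begin{equation}\label{def_W}
W_1:=-\mathsf M*p,\qquad W_2:=\mathsf M*\mathsf M*\mathsf R*p-\operatorname{div}_z(\mathsf m*p).
\end{equation}
Equivalently, $\hat p=G(x,z;s)\hat v(z,s)$, $\hat W_1=-M\hat p$ and $\hat W_2=M^2R\hat p-m\cdot\nabla_z\hat p$. For an open set $U\Subset\Omega$ and $\sigma>0$, we measure the data in the norm
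\[
\|w\|_{\cD}:=\|e^{-\sigma t}w\|_{H^1(\R;L^2(U))}.
\]

\begin{theorem}\label{thm_exp}
Let $U\Subset\Omega$ be open and $\sigma>0$. There are $a_0,C>0$ such that the following holds for all admissible $(c_0,J)$, all $0<a<a_0$ and all $t\ge0$.
\begin{enumerate}
\item[(i)] For every $z\in U$,
\[
|w_a(z,t)-aW_1(z,t)|\le Ca^{3/2}e^{\sigma t}\|J\|_\sigma .
\]
If $e^{-\sigma t/2}J\in H^{13}(\R;L^q(\Omega))$ for some $q>3$, the left-hand side is $O(a^2e^{\sigma t})$, uniformly in $U$.
\item[(ii)] There is a function $F$, independent of $a$ and $t$, with $\|F\|_{L^2(U)}\le C\|J\|_\sigma$, such that
\[
|w_a(z,t)-aW_1(z,t)-a^2W_2(z,t)|\le a^3e^{\sigma t}F(z)\qquad\text{for a.e. }z\in U .
\]
Moreover,
\begin{equation}\label{exp_D}
\|W_1\|_\cD+\|W_2\|_\cD+a^{-3}\|w_a-aW_1-a^2W_2\|_\cD\le C\|J\|_\sigma .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
If $(\nu_j,e_j)$ is an orthonormal eigensystem of $\cN$ and $\omega_j=\kappa\nu_j^{-1/2}$, then
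\[
M(s)=\sum_j\frac1{\nu_j}\Big(\int_Be_j\Big)^2\Big(1-\frac{\omega_j^2}{s^2+\omega_j^2}\Big).
\]
In the setting of \cite{SSW}, $\mathsf G(x,z;\cdot)$ is a multiple of the Dirac mass at the travel time plus a bounded tail. Then $aW_1$ consists of the four series of \cite[Theorem 1.1]{SSW}, up to the sign of the two oscillating ones; our sign agrees with \cite[Theorem 2.1]{HSW}. For sources which are only $L^2$ in space, the remainder $O(a^2)$ stated in \cite{SSW} holds for almost every $z$, by (ii). At exceptional points the exponent $3/2$ cannot be improved, see Remark \ref{rem_sharp}. The proof uses nothing about $x$ except a lower bound on its distance to $U$.
\end{remark}

We turn to the inverse problem. Quantities attached to a second admissible pair $(c_0^\sharp,J^\sharp)$ carry the sign $\sharp$. For a distribution $f$ supported in $t\ge0$, let $\tau(f):=\inf\supp f\in[0,\infty]$. The time of first arrival from $z$ to $x$ is
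\[
\zeta(x,z):=\tau\big(\mathsf G(x,z;\cdot)\big).
\]
We will see that $\zeta(x,z)\le|x-z|/c_-$.

\begin{theorem}\label{thm_uni}
Let $U\subset\Omega$ be open and $0<T\le\infty$. Assume that two admissible pairs satisfy $w_a-w_a^\sharp=o(a^2)$ at almost every point of $U\times(0,T)$, along some sequence $a\to0$. Let
\[
\cW_T:=\{z\in U:\ W_1(z,\cdot)\not\equiv0\text{ in }(0,T)\}
\]
be the set of positions from which an echo is heard.
\begin{enumerate}
\item[(i)] We have $\cW_T=\{z\in U:\zeta(x,z)+\tau(v(z,\cdot))<T\}$, and $c_0=c_0^\sharp$ a.e. in $\cW_T$.
\item[(ii)] If $c_0=c_0^\sharp$ a.e., in particular if $\cW_T$ has full measure in $\Omega$, then $J=J^\sharp$ a.e. in the set $\{(z,t):z\in U,\ t<T-\zeta(x,z)\}$.
\item[(iii)] If $T=\infty$ and $v\not\equiv0$ in $U\times\R$, then $c_0=c_0^\sharp$ a.e. in $\R^3$ and $J=J^\sharp$ in $U\times\R$.
\end{enumerate}
In particular, for $U=\Omega$ and $T=\infty$, the data determine $c_0$ and $J$ whenever $J\neq0$.
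\end{theorem}

The condition $J\ne0$ is clearly necessary. In (iii), the speed is determined also where no droplet is placed, and where the wave $v$ vanishes for all times. Explicit finite observation times are given in Section \ref{sec_disc}. The next result uses only two sizes, and noisy data.

\begin{theorem}\label{thm_stab}
Let $U\Subset\Omega$ be open, $K\subset\Omega$ compact, and $\sigma,\Lambda>0$. Consider two admissible pairs with $c_0=c_0^\sharp$ outside $K$ and $\|J\|_\sigma,\|J^\sharp\|_\sigma\le\Lambda$. For $0<2a<a_0$, set
\[
\delta:=\|w_a-w_a^\sharp\|_\cD+\|w_{2a}-w_{2a}^\sharp\|_\cD,\qquad\varepsilon:=a+\delta a^{-2}.
\]
\begin{enumerate}
\item[(i)] If $K\subset U$ and $|\hat v(\cdot,s_0)|\ge\gamma>0$ in $U$ for one real $s_0>\sigma$, then
\[
\|n-n^\sharp\|_{H^{-1}(\R^3)}\le C\varepsilon .
\]
\item[(ii)] If only $v\not\equiv0$ in $U\times\R$, then $\|n-n^\sharp\|_{H^{-1}(\R^3)}\le\omega(\varepsilon)$. The function $\omega$ tends to $0$ at $0$ and does not depend on $a$ or on $(c_0^\sharp,J^\sharp)$.
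\item[(iii)] In all cases, for every real $s_0>\sigma$,
\[
\big\|e^{-\sigma t}\,\mathsf G(x,\cdot\,;\cdot)*(v-v^\sharp)\big\|_{L^2(U\times\R)}+\big\|(\hat J-\hat J^\sharp)(\cdot,s_0)\big\|_{H^{-2}(U)}\le C\big(\varepsilon+\|n-n^\sharp\|_{H^{-1}(\R^3)}\big).
\]
\end{enumerate}
The constants $C$ do not depend on $a$, and depend on the two pairs only through $c_\pm,K,\Lambda,s_0$ and, in (i), $\gamma$.
\end{theorem}

The lower bound on $\hat v$ in (i) holds, for instance, for every non-zero $J\ge0$. Finally, we show that neither the second term nor the second size can be dispensed with.

\begin{theorem}\label{thm_neg}
Let $c_0,c_0^\sharp$ be any two admissible speeds, $U\Subset\Omega$ open and $\sigma>0$. There are admissible sources $J$ and $J^\sharp_b$, $0\le b\le1$, with $\sup_b\|J_b^\sharp\|_\sigma<\infty$, whose unperturbed waves vanish at $x$, such that $\hat v(\cdot,s)>0$ on $\overline U$ for all $s>0$, and:
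\begin{enumerate}
\item[(i)] the pairs $(c_0,J)$ and $(c_0^\sharp,J_0^\sharp)$ have the same dominant term $W_1$ in $\Omega\times\R$;
\item[(ii)] for small $a$, the pairs $(c_0,J)$ and $(c_0^\sharp,J_a^\sharp)$ satisfy $\|w_a-w_a^\sharp\|_\cD\le Ca^3$.
\end{enumerate}
\end{theorem}

Thus, at the noise level $a^3$, two sizes give the speed up to $O(a)$, while one size cannot separate any two speeds. Also, the pairs in (i) have $\delta=O(a^2)$, so the factor $a^{-2}$ in Theorem \ref{thm_stab} cannot be replaced by $o(a^{-2})$.

Several ideas in the proofs come from elsewhere.
\begin{enumerate}
\item The reduction to the Newtonian operator through the Lippmann--Schwinger equation follows \cite{SW,SSW,MP}. The appearance of $R$ is familiar from the theory of point scatterers \cite{AGHH}. A movable strong scatterer is used in \cite{GPS} to image a weakly scattering sample, and Li and Sini \cite{LS} suggest that the life-time of a resonant wave carries information on the background.
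\item The low-frequency reduction to a linear integral equation, used for Theorem \ref{thm_uni}(iii), is due to Lavrent'ev \cite{Lav}; see also \cite{KK}. We combine it with M.~Riesz's uniqueness theorem for Riesz potentials \cite{Riesz}, of which we include a short proof.
\item Theorem \ref{thm_stab} rests on the monotonicity of the map $n\mapsto-R$, an analogue of the Hohenberg--Kohn principle \cite{HK}.
\end{enumerate}

\section{Preliminaries}\label{sec_prel}

Unless stated otherwise, $\re s\ge\sigma$ and $\lambda:=|s|$. We write $X\preceq Y$ for $X\le CY$, with $C$ independent of $a$, $s$, $z$ and of the admissible pairs. The pairing $\langle f,g\rangle=\int fg$ is bilinear, and $\|\cdot\|$ is the $L^2$ norm or the corresponding operator norm. We often omit the argument $s$.

We use two standard facts on distributions supported in $t\ge0$.
\begin{enumerate}
\item[(L)] A function which is holomorphic in $\re s>0$, and polynomially bounded in every half-plane $\re s\ge\sigma>0$, is the Laplace transform of a unique such distribution $f$, and products correspond to convolutions \cite[Chapter 3]{Sayas}. If $t_0<\tau(f)$, then $\hat f(s)=O(e^{-t_0s})$ as $s\to+\infty$.
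\item[(T)] Titchmarsh's theorem: $\tau(f*g)=\tau(f)+\tau(g)$. See \cite[Theorem 4.3.3]{Hor} for compact supports; the general case follows by truncation.
\end{enumerate}

\subsection{A-priori estimates}

\begin{lemma}\label{lem_res}
The operator $\cG=(-\Delta+s^2n)^{-1}:L^2(\R^3)\to H^2(\R^3)$ exists, is holomorphic in $s$, and is symmetric for $\langle\cdot,\cdot\rangle$. For $h=\cG f$, we have $\re\big(s\langle\cG f,\bar f\rangle\big)\ge0$ and
\[
\lambda\|h\|+\|h\|_{H^1}+\lambda^{-1}\|h\|_{H^2}+\lambda^{-1/2}\|h\|_{L^\infty}\preceq\|f\| .
\]
\end{lemma}

\begin{proof}
The sesquilinear form of $\bar s(-\Delta+s^2n)$ is coercive on $H^1$. Hence $h$ exists, and
\[
\re\big(\bar s\langle f,\bar h\rangle\big)=\re s\,\Big(\|\nabla h\|^2+\lambda^2\int n|h|^2\Big).
\]
This gives the sign condition and the first two bounds. The third follows from $\Delta h=s^2nh-f$, and the fourth from Agmon's inequality $\|h\|_{L^\infty}^2\preceq\|h\|_{H^1}\|h\|_{H^2}$. Holomorphy and symmetry are inherited from $-\Delta+s^2n$.
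\end{proof}

The wave $v$ is the inverse Laplace transform of $\hat v=\cG\hat J$. The same holds for $u$, with $c$ in place of $c_0$. In particular, both are continuous functions.

\begin{lemma}\label{lem_M}
We have $\|\varphi\|+|m|\preceq\lambda^2$ and $\lambda^{-1}\preceq|M|\preceq\lambda$. In particular, $\tau(\mathsf M)=0$.
\end{lemma}

\begin{proof}
Since $\cN\ge0$ and $s^{-2}\notin(-\infty,0]$, the operator $A_0:=\kappa^2s^{-2}+\cN$ has a holomorphic inverse. Set $e^2:=\kappa^2\lambda^{-2}\|\varphi\|^2+\langle\cN\varphi,\bar\varphi\rangle$. Pairing $A_0\varphi=1$ with $s\bar\varphi$ gives $\re(s\overline M)=e^2\re s$, hence $\sigma e^2\le\lambda|M|$.

Let $h$ be the Newtonian potential of $\varphi$ in $\R^3$, and let $\chi\in C_c^\infty$ equal $1$ on $B_1$. Then $\|\nabla h\|^2=\langle\cN\varphi,\bar\varphi\rangle$ and $M=\int\nabla\chi\cdot\nabla h$, so $|M|\preceq e$. Thus $e\preceq\lambda$, which gives the upper bounds. On the other hand, $|B|=\langle A_0\varphi,1\rangle\preceq e$ by the Cauchy--Schwarz inequality, so $1\preceq\lambda|M|$. The last assertion follows from (L).
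\end{proof}

The next lemma is an estimate of Calder\'on's type \cite{Cal}; it replaces pointwise smoothness. Fix open sets $U\Subset U'\Subset\Omega$ and $0<a_0<\min\{1,\operatorname{dist}(U,\partial U')\}$. For $z\in U$, define
\begin{align*}
\Theta_1f(z)&:=\sup_{0<a<a_0}a^{-1}\|f(z+ay)-f(z)\|_{L^2_y(B_1)},\\
\Theta_2f(z)&:=\sup_{0<a<a_0}a^{-2}\|f(z+ay)-f(z)-ay\cdot\nabla f(z)\|_{L^2_y(B_1)} .
\end{align*}

\begin{lemma}\label{lem_max}
For $j=1,2$, we have $\|\Theta_jf\|_{L^2(U)}\preceq\|f\|_{H^j(U')}$.
\end{lemma}

\begin{proof}
By a cut-off, density and Fatou's lemma, we may take $f\in C_c^\infty(\R^3)$. Let $\rho(y)$ be the Taylor remainder in the definition of $\Theta_j$, and $h=|\nabla^jf|$. On $B_1$,
\[
|\rho(y)|+|\nabla\rho(y)|\preceq a^j\Big(h(z+ay)+\int_0^1h(z+\theta ay)\,d\theta\Big).
\]
Since $W^{1,3/2}(B_1)\subset L^2(B_1)$, we get $\Theta_jf\preceq(\mathcal M(h^{3/2}))^{2/3}$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. This operator is bounded on $L^{4/3}$.
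\end{proof}

\subsection{Structure of the Green's function}

For $k>0$, let $\Phi_k(y)=e^{-k|y|}/(4\pi|y|)$, $\Phi_{k,y}=\Phi_k(\cdot-y)$ and $V_k=k^2-s^2n$. We will use the elementary formulas
\begin{equation}\label{Phi}
\langle\Phi_{k,y},\Phi_{k,y'}\rangle=\frac{e^{-k|y-y'|}}{8\pi k},\qquad
\int_{\R^3}\Phi_k(y)^2e^{-iy\cdot\eta}\,dy=\frac{\arctan(|\eta|/2k)}{4\pi|\eta|}.
\end{equation}
The first one implies
\begin{equation}\label{Phi2}
\|\Phi_{k,y}\|^2=\frac1{8\pi k},\qquad\|\Phi_{k,y}-\Phi_{k,y'}\|^2\le\frac{|y-y'|}{4\pi}.
\end{equation}
The resolvent identity gives $G(y,\cdot)=\Phi_{k,y}+\cG V_k\Phi_{k,y}$ and
\begin{equation}\label{res_id}
G(y,y')-\Phi_k(y-y')=\langle G(y,\cdot),V_k\Phi_{k,y'}\rangle=\langle\Phi_{k,y},(V_k+V_k\cG V_k)\Phi_{k,y'}\rangle .
\end{equation}
Hence $H(y,y'):=G(y,y')-\frac1{4\pi|y-y'|}$ is symmetric and continuous on $\R^3\times\R^3$, it is holomorphic in $s$, and $R(z)=H(z,z)$. For two admissible speeds, the identity $\cG-\cG^\sharp=-s^2\cG(n-n^\sharp)\cG^\sharp$ gives, on the diagonal,
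\begin{equation}\label{R_diff}
R(z)-R^\sharp(z)=-s^2\int G(z,\xi)\,G^\sharp(z,\xi)\,(n-n^\sharp)(\xi)\,d\xi .
\end{equation}

\begin{lemma}\label{lem_G}
For all $y,y'\in\R^3$,
\begin{equation}\label{H_est}
|H(y,y')|\preceq\lambda^2,\qquad\Big|H(y,y')-\frac{R(y)+R(y')}2\Big|\preceq\lambda^3|y-y'|,\qquad\|R\|_{H^1(\Omega)}\preceq\lambda^3 .
\end{equation}
For every open $U'\Subset\Omega$,
\begin{equation}\label{G_est}
\|G(x,\cdot)\|_{L^\infty(U')}\preceq\lambda^2,\qquad\|\nabla G(x,\cdot)\|_{L^\infty(U')}+\|G(x,\cdot)\|_{H^2(U')}\preceq\lambda^4 .
\end{equation}
\end{lemma}

\begin{proof}
Take $k=\lambda$ and drop this index. The operator $\mathcal T=V+V\cG V$ is symmetric, and $\|\mathcal T\|\preceq\lambda^3$ by Lemma \ref{lem_res}. With $r=|y-y'|$,
\[
H(y,y')=\frac{e^{-\lambda r}-1}{4\pi r}+\langle\Phi_y,\mathcal T\Phi_{y'}\rangle ,
\]
and therefore
\[
H(y,y')-\frac{R(y)+R(y')}2=\frac{e^{-\lambda r}-1+\lambda r}{4\pi r}-\frac12\langle\Phi_y-\Phi_{y'},\mathcal T(\Phi_y-\Phi_{y'})\rangle .
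\]
The first two bounds now follow from \eqref{Phi2}. For the third one, write
\[
R(z)=-\frac\lambda{4\pi}+\int\Phi(z-\xi)^2V(\xi)\,d\xi+\langle V\Phi_z,\cG V\Phi_z\rangle .
\]
The function $V$ is a constant plus a function of $L^2$ norm $O(\lambda^2)$. By \eqref{Phi}, the gradient of the integral has $L^2$ norm $O(\lambda^2)$. The values of the last term at $z$ and $z'$ differ by
\[
\big|\langle V(\Phi_z-\Phi_{z'}),\cG V(\Phi_z+\Phi_{z'})\rangle\big|\preceq\lambda^2\|\nabla\Phi\|_{L^1}|z-z'|\cdot\lambda^{1/2}\lambda^2\|\Phi\|\preceq\lambda^3|z-z'| .
\]
This proves \eqref{H_est}, and hence the first bound in \eqref{G_est}. The second follows from the interior $W^{2,4}$ estimate for the equation $\Delta G(x,\cdot)=s^2nG(x,\cdot)$ in $\Omega$.
\end{proof}

\begin{lemma}\label{lem_real}
For real $s>0$,
\begin{equation}\label{comp}
\Phi_{s/c_-}(y-y')\le G(y,y';s)\le\Phi_{s/c_+}(y-y').
\end{equation}
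At every Lebesgue point $z$ of $n$,
\begin{equation}\label{high}
\lim_{s\to+\infty}\frac{R(z;s)}s=-\frac1{4\pi c_0(z)} .
\end{equation}
For two admissible speeds and every $z$,
\begin{equation}\label{low}
\lim_{s\to0+}\frac{R(z;s)-R^\sharp(z;s)}{s^2}=-\frac1{16\pi^2}\int\frac{(n-n^\sharp)(\xi)}{|z-\xi|^2}\,d\xi .
\end{equation}
\end{lemma}

\begin{proof}
By the maximum principle, $G\ge0$. We have $V_k\ge0$ for $k=s/c_-$ and $V_k\le0$ for $k=s/c_+$, so \eqref{res_id} gives \eqref{comp}. Next, take $k=s/c_0(z)$ in \eqref{res_id}, pass to the diagonal and use \eqref{comp}. After rescaling,
\[
\Big|\frac{R(z;s)}s+\frac1{4\pi c_0(z)}\Big|\le\int|n(z+\eta/s)-n(z)|\,\Phi_{1/c_+}(\eta)^2\,d\eta .
\]
As $n$ is bounded and $\Phi_{1/c_+}^2$ is integrable, the right-hand side tends to $0$ at Lebesgue points. Finally, \eqref{low} follows from \eqref{R_diff}, \eqref{comp} and dominated convergence.
\end{proof}

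By (L) and the lower bound in \eqref{comp}, $\zeta(x,z)\le|x-z|/c_-$. Moreover, $z\mapsto\mathsf G(x,z;\cdot)$ is continuous from $\Omega$ to the distributions, by dominated convergence in the inversion formula. Hence $\zeta(x,\cdot)$ is upper semicontinuous in $\Omega$.

\section{Proof of Theorem \ref{thm_exp}}

We rescale the Lippmann--Schwinger equation to $B$, and compare its solution with a multiple of $\varphi$. The symmetry of the equation then yields two terms of the expansion from this single comparison.

Let $\re s=\sigma$, $z\in U$ and $\fj:=\|\hat J(\cdot,s)\|$. For $y\in B$, set
\[
f(y)=\hat v(z+ay),\qquad g(y)=G(x,z+ay),\qquad\beta(y)=\kappa^{-2}-a^2n(z+ay),
\]
and let $f_0=\hat v(z)$, $g_0=G(x,z)$. We decrease $a_0$ so that $\beta\ge\kappa^{-2}/2$. Lemmas \ref{lem_res} and \ref{lem_G} give
\begin{equation}\label{fg}
|f_0|\preceq\lambda^{1/2}\fj,\qquad|g_0|+\|g\|\preceq\lambda^2,\qquad\|g-g_0\|\preceq a\lambda^4 .
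\end{equation}
In terms of $\mu(y):=s^2\beta(y)\hat u(z+ay)$, the equation $\hat u=\hat v-s^2\cG[(c^{-2}-n)\hat u]$ reads
\[
\hat u(\xi)=\hat v(\xi)-a\int_BG(\xi,z+ay)\mu(y)\,dy .
\]
Taking $\xi\in D$ gives $A\mu=f$, where
\[
A=s^{-2}\beta^{-1}+\cN+a\mathcal H=A_0+E,\qquad E=s^{-2}(\beta^{-1}-\kappa^2)+a\mathcal H,
\]
and $\mathcal H$ has the kernel $H(z+ay,z+ay')$. The operator $\cN+a\mathcal H$ has the kernel $aG(z+ay,z+ay')$, so it inherits the sign condition of Lemma \ref{lem_res}. Therefore $\re(s\langle Ah,\bar h\rangle)\ge\sigma\kappa^2\lambda^{-2}\|h\|^2$ for all $h\in L^2(B)$. By the Lax--Milgram theorem and \eqref{H_est},
\begin{equation}\label{AE}
\|A^{-1}\|\preceq\lambda^3,\qquad\|E\|\preceq a\lambda^2 .
\end{equation}
Note that $a\lambda$ need not be small. Taking $\xi=x$, we obtain the exact formula
\begin{equation}\label{exact}
\hat w_a=-a\langle g,A^{-1}f\rangle .
\end{equation}

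Define the residuals $r_f=f-f_0-f_0E\varphi$ and $r_g=g-g_0-g_0E\varphi$. Since $A\varphi=1+E\varphi$, we have $A^{-1}f=f_0\varphi+A^{-1}r_f$, and likewise for $g$. As $A$ is symmetric,
\begin{align}
\langle g,A^{-1}f\rangle-Mf_0g_0&=f_0\langle g-g_0,\varphi\rangle+\langle g,A^{-1}r_f\rangle\label{id1}\\
&=f_0\langle g-g_0,\varphi\rangle+g_0\langle f-f_0,\varphi\rangle-f_0g_0\langle\varphi,E\varphi\rangle+\langle r_g,A^{-1}r_f\rangle .\label{id2}
\end{align}
To return to the time domain, we use that, by the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{equation}\label{brom}
\int_{\re s=\sigma}\lambda^{12}\fj\,|ds|\preceq\Big(\int_{\re s=\sigma}\lambda^{26}\fj^2\,|ds|\Big)^{1/2}\preceq\|J\|_\sigma .
\end{equation}

\medskip\noindent\textbf{The dominant term.} From \eqref{fg}--\eqref{id1} and Lemma \ref{lem_M},
\[
|\hat w_a-a\hat W_1|\preceq a^2\lambda^{10}\fj+a\lambda^5\|f-f_0\| .
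\]
The embedding $H^2\subset C^{0,1/2}$ gives $\|f-f_0\|\preceq a^{1/2}\lambda\fj$. The inversion formula and \eqref{brom} now give the first assertion of (i). Under the additional assumption, $\|\hat J\|_{L^q}=O(\lambda^{-13})$. The interior $W^{2,q}$ estimate gives $\|\nabla\hat v\|_{L^\infty(U')}\preceq\lambda^{5/2}\|\hat J\|_{L^q}$, hence $\|f-f_0\|\preceq a\lambda^{5/2}\|\hat J\|_{L^q}$. The second assertion follows.

\medskip\noindent\textbf{The second term.} We have $\nabla\hat p(z)=f_0\nabla_zG(x,z)+g_0\nabla\hat v(z)$ for a.e. $z$. Thus \eqref{exact} and \eqref{id2} give
\[
\hat w_a-a\hat W_1-a^2\hat W_2=-a\sum_{i=1}^4\err_i,
\]
where
\begin{align*}
\err_1&=f_0\langle g-g_0-ay\cdot\nabla_zG(x,z),\varphi\rangle,&
\err_2&=g_0\langle f-f_0-ay\cdot\nabla\hat v(z),\varphi\rangle,\\
\err_3&=f_0g_0\big(aR(z)M^2-\langle\varphi,E\varphi\rangle\big),&
\err_4&=\langle r_g,A^{-1}r_f\rangle .
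\end{align*}
By the second bound in \eqref{H_est}, the kernel $H(z+ay,z+ay')-R(z)$ has norm at most $Ca(\lambda^3+\Theta_1R(z))$ in $L^2(B\times B)$. Moreover,
\[
|\beta^{-1}-\kappa^2|\preceq a^2,\qquad\|r_g\|\preceq a\lambda^6,\qquad\|r_f\|\preceq a\big(\Theta_1\hat v(z)+\lambda^4|\hat v(z)|\big).
\]
Together with $\|\varphi\|\preceq\lambda^2$, this yields
\begin{align*}
a^{-2}|\err_1|&\preceq\lambda^{5/2}\fj\,\Theta_2[G(x,\cdot)](z),&
a^{-2}|\err_2|&\preceq\lambda^4\,\Theta_2\hat v(z),\\
a^{-2}|\err_3|&\preceq\lambda^{13/2}\fj\,\big(\lambda^3+\Theta_1R(z)\big),&
a^{-2}|\err_4|&\preceq\lambda^9\big(\Theta_1\hat v(z)+\lambda^4|\hat v(z)|\big).
\end{align*}
The right-hand sides do not depend on $a$. By Lemmas \ref{lem_res}, \ref{lem_max} and \ref{lem_G}, their norms in $L^2(U)$ are bounded by multiples of $\lambda^{13/2}\fj$, $\lambda^5\fj$, $\lambda^{19/2}\fj$ and $\lambda^{12}\fj$, respectively. Hence
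\[
|\hat w_a-a\hat W_1-a^2\hat W_2|\le a^3F_s(z),\qquad\|F_s\|_{L^2(U)}\preceq\lambda^{12}\fj .
\]
Since $H^2(\R^3)$ is an algebra, the estimates of Section \ref{sec_prel} also give
\begin{equation}\label{p_est}
\|\hat p\|_{L^2(U)}\preceq\lambda\fj,\qquad\|\hat p\|_{H^2(U)}\preceq\lambda^5\fj,\qquad\|\hat W_1\|_{L^2(U)}+\|\hat W_2\|_{L^2(U)}\preceq\lambda^7\fj ,
\end{equation}
and these bounds hold for all $\re s\ge\sigma$. Set $F=\int_{\re s=\sigma}F_s\,|ds|$. The pointwise estimate in (ii) follows from the inversion formula, Minkowski's inequality and \eqref{brom}. The estimate \eqref{exp_D} follows from Plancherel's theorem. \qed

\begin{remark}\label{rem_sharp}
Fix $z$ and $\frac12<\theta<1$. Take $v(\xi,t)=\chi(\xi)|\xi-z|^\theta h(t)$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $z$ and $0\ne h\in C_c^\infty(0,\infty)$. The source $J=nv_{tt}-\Delta v$ is admissible, and $W_1(z,\cdot)=0$. By \eqref{AE}, \eqref{exact} and dominated convergence, $a^{-1-\theta}w_a(z,\cdot)$ tends to the function with Laplace transform $-\hat h\,G(x,z)\langle\varphi,|y|^\theta\rangle$. This function is not zero, because $\kappa^2s^{-2}\varphi\to1$ as $s\to0$. So the exponent $3/2$ in Theorem \ref{thm_exp}(i) is optimal.
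\end{remark}

\section{Proof of Theorem \ref{thm_uni}}

We first show that $R$, known on any open set, determines the whole medium.

\begin{lemma}\label{lem_anti}
Let $O\subset\R^3$ be open and non-empty. If $R(z;s)=R^\sharp(z;s)$ for all $z\in O$ and $s>0$, then $c_0=c_0^\sharp$ a.e. in $\R^3$.
\end{lemma}

\begin{proof}
The function $f=n-n^\sharp$ is bounded and compactly supported. By \eqref{high}, it vanishes a.e. in $O$. Hence the functions
\[
I_j(z)=\int f(\xi)|z-\xi|^{-2j}\,d\xi,\qquad j\ge1,
\]
are smooth in $O$, where they satisfy $\Delta I_j=2j(2j-1)I_{j+1}$. By \eqref{low}, $I_1=0$ in $O$, so all the $I_j$ vanish there.

Fix $z\in O$. For $\xi\in\supp f$, the number $\varrho=|z-\xi|^{-2}$ stays in a compact subset of $(0,\infty)$. On this set, $e^{-1/\varrho}$ is a uniform limit of polynomials in $\varrho$ without constant term. Therefore
\[
\int f(\xi)e^{-|z-\xi|^2}\,d\xi=0,\qquad z\in O .
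\]
The left-hand side is real analytic in $z$, so it vanishes in $\R^3$. Taking Fourier transforms gives $f=0$.
\end{proof}

We now prove the theorem. By Theorem \ref{thm_exp}(ii), applied on an exhaustion of $U$, we have $W_1=W_1^\sharp$ and $W_2=W_2^\sharp$ a.e. in $Q_T:=U\times(-\infty,T)$. The functions $p$, $W_1$, $\mathsf m*p$ and $\mathsf M*\mathsf M*\mathsf R*p$ are continuous in $(z,t)$, by dominated convergence in the inversion formula.

Since $\tau(\mathsf M)=0$, the equality $W_1=W_1^\sharp$ and (T) give
\begin{equation}\label{p_eq}
p=p^\sharp\quad\text{in }Q_T .
\end{equation}
By causality, $\mathsf m*p=\mathsf m*p^\sharp$ in $Q_T$, so the divergence terms in $W_2$ and $W_2^\sharp$ agree there. Likewise, $\mathsf R^\sharp*p^\sharp=\mathsf R^\sharp*p$ in $Q_T$. Hence $\mathsf M*\mathsf M*(\mathsf R-\mathsf R^\sharp)*p=0$ in $Q_T$. By (T),
\begin{equation}\label{key}
\tau\big(\mathsf R(z;\cdot)-\mathsf R^\sharp(z;\cdot)\big)+\tau\big(p(z,\cdot)\big)\ge T\qquad\text{for every }z\in U .
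\end{equation}

(i) By (T), $\tau(W_1(z,\cdot))=\tau(p(z,\cdot))=\zeta(x,z)+\tau(v(z,\cdot))$, which is the stated description of $\cW_T$. For $z\in\cW_T$, \eqref{key} shows that $\mathsf R(z;\cdot)-\mathsf R^\sharp(z;\cdot)$ vanishes near $t=0$. By (L), $R(z;s)-R^\sharp(z;s)\to0$ as $s\to+\infty$. If $z$ is a Lebesgue point of $n$ and $n^\sharp$, then \eqref{high} gives $c_0(z)=c_0^\sharp(z)$.

(ii) Now $\mathsf G=\mathsf G^\sharp$, and \eqref{p_eq} says that $\mathsf G(x,z;\cdot)*(v-v^\sharp)(z,\cdot)=0$ for $t<T$. By (T), $v=v^\sharp$ in $\{(z,t):z\in U,\ t<T-\zeta(x,z)\}$. This set is open, because $\zeta(x,\cdot)$ is upper semicontinuous. Hence \eqref{model_v} gives $J=J^\sharp$ there.

(iii) As $\zeta$ is finite, $\cW_\infty=\{z\in U:v(z,\cdot)\not\equiv0\}$. This set is open and non-empty. By \eqref{key}, $R=R^\sharp$ on it, for all $s$. Lemma \ref{lem_anti} gives $c_0=c_0^\sharp$, and (ii) applies.

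For the last assertion, note that $J\ne0$ implies $v\not\equiv0$ in $\Omega\times\R$. \qed

\section{Proof of Theorem \ref{thm_stab}}

The main step is a two-sided estimate at one real frequency. It requires neither smallness nor smoothness of the speeds.

\begin{proposition}\label{prop_lip}
Let $s>0$, and let $K$ be a compact subset of a bounded open set $O\subset\R^3$. There is $C>0$ such that all admissible speeds which agree outside $K$ satisfy
\[
C^{-1}\|n-n^\sharp\|_{H^{-1}(\R^3)}\le\|R(\cdot\,;s)-R^\sharp(\cdot\,;s)\|_{L^2(O)}\le C\|n-n^\sharp\|_{H^{-1}(\R^3)} .
\]
\end{proposition}

\begin{proof}
In this proof all functions are real, and constants may depend on $s$. Let $\cK$ be the operator with kernel $G(y,y')G^\sharp(y,y')$. By \eqref{R_diff}, $R-R^\sharp=-s^2\cK(n-n^\sharp)$. Take $k=s/c_-$, and write $\Phi=\Phi_k(y-y')$, $Q=G-\Phi$ and $Q^\sharp=G^\sharp-\Phi$. Then $\cK=\cK_0+\mathcal S$, where $\cK_0$ has the kernel $\Phi^2$ and $\mathcal S$ has the kernel
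\[
S=\Phi Q+GQ^\sharp=\Phi Q+\Phi Q^\sharp+QQ^\sharp .
\]
By \eqref{Phi}, $\cK_0$ is a Fourier multiplier with a smooth, positive, elliptic symbol of order $-1$.

\medskip\noindent\emph{Step 1: monotonicity.} We claim that, for compactly supported $h\in L^2$,
\begin{equation}\label{mono}
\|h\|_{H^{-1/2}}^2\preceq\langle\cK_0h,h\rangle\le\langle\cK h,h\rangle .
\end{equation}
Only the second inequality needs a proof. Since $0<-\Delta+s^2n\le-\Delta+k^2$, we have $\cG\ge(-\Delta+k^2)^{-1}\ge0$ as operators. So $Q$, and likewise $Q^\sharp$, is a continuous positive semidefinite kernel. By Mercer's theorem, $Q(y,y')=\sum_iq_i(y)q_i(y')$ and $Q^\sharp(y,y')=\sum_iq_i^\sharp(y)q_i^\sharp(y')$, uniformly for $y,y'$ in a closed ball containing $\supp h$. Therefore
\[
\langle\mathcal Sh,h\rangle=\sum_i\langle q_ih,(-\Delta+k^2)^{-1}(q_ih)\rangle+\sum_i\langle q_i^\sharp h,\cG(q_i^\sharp h)\rangle\ge0 .
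\]

\medskip\noindent\emph{Step 2: $\mathcal S$ gains two derivatives.} We claim that, for $\psi\in C_c^\infty(\R^3)$ and $h\in L^2$,
\begin{equation}\label{smooth}
\|\psi\mathcal S(\psi h)\|_{H^1}\preceq\|h\|_{H^{-1}} .
\end{equation}
It suffices to show that the kernels $\partial_y^\alpha\partial_{y'}^{\alpha'}\big(\psi(y)S(y,y')\psi(y')\big)$, $|\alpha|,|\alpha'|\le1$, define bounded operators on $L^2$.

Let $r=|y-y'|$. By \eqref{res_id},
\[
Q(y,y')=\int G(y,\xi)V_k(\xi)\Phi_k(\xi-y')\,d\xi .
\]
From \eqref{Phi2}, $|Q|\preceq1$ and $|Q(y,y')-Q(y,y)|\preceq r^{1/2}$. We have $G(y,\xi)\preceq|y-\xi|^{-1}$ and $|\nabla\Phi_k(\xi)|\preceq|\xi|^{-2}e^{-k|\xi|/2}$. Hence the weak derivatives satisfy
\[
|\nabla_{y'}Q|\preceq1+\log_+(1/r)\preceq1+r^{-1/2},
\]
and the same bound holds for $\nabla_yQ$ by symmetry. It follows that $|\nabla_yG(y,\xi)|\preceq1+|y-\xi|^{-2}$. Differentiating the integral in both variables then gives $|\nabla_y\nabla_{y'}Q|\preceq1+r^{-1}$. All these bounds hold for $Q^\sharp$ too.

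The kernels coming from $QQ^\sharp$ are thus compactly supported and $O(r^{-1})$, and Schur's test applies. In $\Phi Q$, we replace $\Phi$ by a mollification $\Phi^\epsilon$. It satisfies $|\nabla^l\Phi^\epsilon|\preceq r^{-1-l}$ for $l\le2$, uniformly in $\epsilon$. By the product rule, each resulting kernel is compactly supported and $O(r^{-5/2})$, apart from a term
\[
-\psi(y)\,Q(y,y)\,(\partial_i\partial_j\Phi^\epsilon)(y-y')\,\psi(y')
\]
in the mixed derivatives. Schur's test applies to the $O(r^{-5/2})$ parts. The displayed term is bounded on $L^2$, since the Fourier transform of $\partial_i\partial_j\Phi^\epsilon$ is bounded by $1$. We let $\epsilon\to0$ and treat $\Phi Q^\sharp$ in the same way. This proves \eqref{smooth}. In particular,
\begin{equation}\label{upper}
\|\psi\cK(\psi h)\|\preceq\|h\|_{H^{-1}},
\end{equation}
which gives the upper bound of the proposition when $\psi=1$ on $O$.

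\medskip\noindent\emph{Step 3: the lower bound.} Let $f=n-n^\sharp$, $X=\|f\|_{H^{-1}}$ and $Y=\|\cK f\|_{L^2(O)}$. Choose $\chi,\psi\in C_c^\infty(O)$ with $\chi=1$ on $K$ and $\psi=1$ near $\supp\chi$. Then $f=\chi\cK_0^{-1}\cK_0f=f_1+f_2$, where
\[
f_1=\chi\cK_0^{-1}(\psi\cK f),\qquad f_2=\chi\cK_0^{-1}\big((1-\psi)\cK_0f\big)-\chi\cK_0^{-1}\big(\psi\mathcal S(\psi f)\big).
\]
The operator $\cK_0^{-1}$ has order $1$, and $\chi\cK_0^{-1}(1-\psi)=\chi[\psi,\cK_0^{-1}]$ is bounded on $L^2$. With \eqref{smooth}, we get
\[
\|f_1\|_{H^{-1}}\preceq Y,\qquad\|f_2\|\preceq X .
\]
Both $f_2$ and $f_1=f-f_2$ belong to $L^2$ and are supported in $\supp\chi$. By \eqref{mono} and \eqref{upper},
\[
\|f_2\|_{H^{-1}}^2\preceq\langle\cK f_2,f_2\rangle=\langle\psi\cK f-\psi\cK(\psi f_1),f_2\rangle\preceq XY .
\]
Hence $X\preceq Y+(XY)^{1/2}$, that is, $X\preceq Y$.
\end{proof}

We now prove the theorem. Let $d_b=w_b-w_b^\sharp$. By \eqref{exp_D}, in the norm $\|\cdot\|_\cD$,
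\[
W_1-W_1^\sharp=\frac{4d_a-d_{2a}}{2a}+O(a^2),\qquad W_2-W_2^\sharp=\frac{d_{2a}-2d_a}{2a^2}+O(a).
\]
So $\|W_1-W_1^\sharp\|_\cD\le Ca\varepsilon$ and $\|W_2-W_2^\sharp\|_\cD\le C\varepsilon$. Since $|M|^{-1}\preceq\lambda$, the first bound gives
\begin{equation}\label{p_stab}
\|e^{-\sigma t}(p-p^\sharp)\|_{L^2(U\times\R)}\le Ca\varepsilon .
\end{equation}

Fix a real $s>\sigma$ and an open set $O\Subset U$; constants may depend on both. Let $h=(\hat p-\hat p^\sharp)(\cdot,s)$. The Cauchy--Schwarz inequality in time gives $\|h\|_{L^2(U)}\le Ca\varepsilon$ and $\|\hat W_2-\hat W_2^\sharp\|_{L^2(U)}\le C\varepsilon$. By \eqref{p_est}, $\|h\|_{H^2(U)}\le C$. Interpolation yields
\[
\|\nabla h\|_{L^2(O)}\le C\big(a^{-1}\|h\|_{L^2(U)}+a\|h\|_{H^2(U)}\big)\le C\varepsilon .
\]
By \eqref{def_W}, $M^2(R-R^\sharp)\hat p=\hat W_2-\hat W_2^\sharp-M^2R^\sharp h+m\cdot\nabla h$. We conclude that
\begin{equation}\label{R_stab}
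\|(R-R^\sharp)\,\hat p\|_{L^2(O)}\le C\varepsilon .
\end{equation}

(i) Take $s=s_0$ and $O\supset K$. By \eqref{comp}, $|\hat p|\ge\gamma/C$ in $U$. The claim follows from \eqref{R_stab} and Proposition \ref{prop_lip}.

(ii) Otherwise, there are sizes $a_l$ and pairs $(n_l,J_l)$ as in the theorem, with $\varepsilon_l\to0$ and $\inf_l\|n-n_l\|_{H^{-1}}>0$. A subsequence of $(n_l)$ converges weak-$*$ in $L^\infty$ to some $n^\sharp$, which corresponds to an admissible speed. As $n_l-n^\sharp$ is supported in $K$, it tends to $0$ in $H^{-1}$. By the upper bound in Proposition \ref{prop_lip}, $R_l\to R^\sharp$ in $L^2(\Omega)$ for each $s>0$. Now \eqref{R_stab} and continuity in $z$ give $(R-R^\sharp)\hat p=0$ for all $z\in U$ and $s>\sigma$. By holomorphy, $R(z;\cdot)=R^\sharp(z;\cdot)$ on the non-empty open set of those $z\in U$ with $v(z,\cdot)\not\equiv0$. Lemma \ref{lem_anti} gives $n=n^\sharp$, a contradiction.

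(iii) Let $f=n-n^\sharp$ and $\re s\ge\sigma$. We have
\[
G(x,\cdot)(\hat v-\hat v^\sharp)=\hat p-\hat p^\sharp+s^2\,\hat v^\sharp\,\cG\big[fG^\sharp(x,\cdot)\big].
\]
By Lemma \ref{lem_res} and duality, $\cG:H^{-1}\to L^2$ is bounded uniformly in $s$. By \eqref{G_est}, applied near $K$, $\|fG^\sharp(x,\cdot)\|_{H^{-1}}\preceq\lambda^4\|f\|_{H^{-1}}$. So the last term has $L^2$ norm at most $C\lambda^{13/2}\|\hat J^\sharp\|\,\|f\|_{H^{-1}}$. With \eqref{p_stab} and Plancherel's theorem, this bounds the first term in (iii).

Evaluating the Laplace transform at $s_0$ and using \eqref{comp}, we get the same bound for $\|(\hat v-\hat v^\sharp)(\cdot,s_0)\|_{L^2(U)}$. The second term in (iii) is then estimated from
\[
\hat J-\hat J^\sharp=(-\Delta+s_0^2n)(\hat v-\hat v^\sharp)+s_0^2f\hat v^\sharp,\qquad\|f\hat v^\sharp\|_{H^{-2}}\preceq\|f\|_{H^{-1}}\|\hat v^\sharp\|_{H^2}.
\]
This completes the proof. \qed

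\section{Proof of Theorem \ref{thm_neg}}

The dominant term sees only the product $G\hat v$, so we exchange its two factors. Choose $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ near $\overline U$, and a non-zero $h\in C_c^\infty(0,\infty)$ with $h\ge0$. Set $\rho_0=\chi\,(R^\sharp-R)$. For $0<b\le1$, let $\rho_b$ be the mollification of $\rho_0$ in space at the scale $b$. By \eqref{H_est},
\begin{equation}\label{rho}
\|\rho_b-\rho_0\|\preceq b\lambda^3,\qquad\|\rho_b\|_{H^1}+b\|\rho_b\|_{H^2}\preceq\lambda^3 .
\end{equation}
Define
\[
\hat v=\hat h\,\chi\,G^\sharp(x,\cdot),\qquad\hat v_b^\sharp=\hat h\,\chi\,G(x,\cdot)\,(1+bM\rho_b).
\]
These are holomorphic functions of $s$ with values in $H^2(\R^3)$, and they are real for real $s$. By \eqref{G_est} and \eqref{rho}, their norms are $O(\lambda^8|\hat h|)$ uniformly in $b$, and $\hat h$ decays faster than any power of $\lambda$. They are therefore the transforms of real functions $v,v_b^\sharp$, which are smooth in time with values in $H^2$ and supported in $\supp\chi\times[0,\infty)$. The sources
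\[
J=n\,\partial_t^2v-\Delta v,\qquad J_b^\sharp=n^\sharp\partial_t^2v_b^\sharp-\Delta v_b^\sharp
\]
are admissible, with norms bounded uniformly in $b$. The waves vanish at $x$, and $\hat v(\cdot,s)>0$ on $\overline U$ for $s>0$, by \eqref{comp}.

By construction, $\hat p_b^\sharp=\hat p\,(1+bM\rho_b)$. For $b=0$, this proves (i). For $b=a$, we find in $U$
\[
a(\hat W_1^\sharp-\hat W_1)+a^2(\hat W_2^\sharp-\hat W_2)=a^2M^2(\rho_0-\rho_a)\hat p+a^3M^3R^\sharp\rho_a\hat p-a^3M\,m\cdot\nabla(\rho_a\hat p).
\]
Here $\|\hat p\|_{W^{1,\infty}(U)}\preceq\lambda^6|\hat h|$, by \eqref{G_est}. In view of \eqref{rho}, the right-hand side is $O(a^3\lambda^N|\hat h|)$ in $L^2(U)$, for a fixed $N$. Plancherel's theorem and \eqref{exp_D} give (ii). \qed

\section{Discussions on Theorems \ref{thm_uni} and \ref{thm_stab}}\label{sec_disc}

\begin{enumerate}
\item \emph{Reconstruction formulas.} For $T=\infty$, the proof gives, wherever $\hat p\ne0$,
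\[
\hat p=-\frac{\hat W_1}M,\qquad R=\frac{\hat W_2+m\cdot\nabla\hat p}{M^2\hat p}.
\]
Then $c_0(z)$ follows from \eqref{high}. Once $c_0$ is known, $\hat v=\hat p/G(x,\cdot)$ for real $s$, and $\hat J=(-\Delta+s^2n)\hat v$. If $B=-B$, then $m=0$ and
\[
\frac1{c_0(z)}=\lim_{s\to+\infty}\frac{4\pi\,\hat W_2(z,s)}{s\,M(s)\,\hat W_1(z,s)}\qquad\text{for a.e. }z\in\cW_\infty ,
\]
the singularities of the quotient being removable. This formula uses a single position of the droplet and no differentiation in space.

\item \emph{Observation time.} Let $U=\Omega$ and $d=\diam\Omega/c_-$, so that $\zeta\le d$. Here are two cases in which $\cW_T$ has full measure for a finite $T$.

Suppose first that $J(z,\cdot)\not\equiv0$ in $(0,T_0)$ for a.e. $z\in\Omega$, with no condition at $t=0$. Let $Z$ be the set of $z\in\Omega$ with $v(z,\cdot)=0$ in $(0,T_0)$. The second derivatives of an $H^2$ function vanish a.e. on its zero set, so $J=0$ a.e. in $Z\times(0,T_0)$. Thus $Z$ is a null set, and $T=T_0+d$ suffices.

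Suppose next that $J\ge0$ and $J\not\equiv0$ in $\Omega\times(0,T_0)$; its support may be arbitrarily small. By \eqref{comp}, $\hat v(z,s)\ge C^{-1}e^{-s(T_0+d)}$ for all $z\in\Omega$ and $s>0$. By (L), $\tau(v(z,\cdot))\le T_0+d$, and any $T>T_0+2d$ suffices.

In Theorem \ref{thm_stab}, assume that the two sources are also bounded in $\|\cdot\|_{\sigma/2}$. By \eqref{exp_D} with $\sigma/2$ in place of $\sigma$, the times $t>T$ contribute $O(ae^{-\sigma T/2})$ to $\delta$. It is then enough to record up to $T=4\sigma^{-1}\log(1/a)$.

\item \emph{Sources which are rough in time.} Suppose that, for some $l$, we only have $e^{-\sigma t}J\in H^{-l}(\R;L^2(\Omega))$ for all $\sigma>0$. This includes initial sources. Choose $h\in C_c^\infty(\R)$ with $\tau(h)=0$. Then $J*h$ is admissible, and its echo is $w_a*h$. We apply Theorem \ref{thm_uni} to these echoes and remove $h$ by (T). Thus equal data lead to the same conclusions for such sources.

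\item \emph{What is not proved.} If $v$ vanishes for all times on a set of positive measure, our determination of $c_0$ on this set uses the whole half-line $t>0$. We do not know whether a finite time gives exact uniqueness in that case. Also, for a fixed $a$, Theorem \ref{thm_stab} bounds the error but does not assert exact uniqueness.
\end{enumerate}

\end{document}
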